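\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm,heightrounded]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\smin}{s_{\min}}
\newcommand{\smax}{s_{\max}}
\newcommand{\Xreg}{X_{\mathrm{reg}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ri}{ri}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\title[A short proof of the rigidity of Talenti symmetrization]{A short proof of the rigidity\\ of Talenti symmetrization}
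\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Talenti's P\'olya--Szeg\H{o} principle concerns rearrangements modeled on a function \(f\) with isoperimetric superlevel sets, connected level sets, and straight lines of steepest ascent.
Bartoli and Saracco recently proved that, in a convex set with density, the superlevel sets of such an \(f\) must be half-spaces, balls, or complements of tubes around an affine subspace.
We give a short, self-contained proof of their full theorem, including the restrictions it places on the measure.
The proof rests on one uniqueness principle for \(1\)-Lipschitz functions, which we apply to signed distances and to cones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider an open convex set \(X\subset\R^N\), \(N\ge2\), carrying a measure \(\mu\) with continuous positive density, and a smooth function \(f\colon X\to[0,1]\).
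Talenti symmetrization~\cite{Tal97} replaces each superlevel set of a given function by the superlevel set of \(f\) with the same measure.
It obeys a P\'olya--Szeg\H{o} principle under the hypotheses \ref{hp:N1}--\ref{hp:N3} and \ref{hp:T1}--\ref{hp:T4} listed in Section~\ref{sec:setting}, see~\cite{BS26a,Tal97}.
Bartoli and Saracco~\cite{BS26b} determined the geometries that these hypotheses allow.
The aim of this note is to give a simpler proof of their result, which is the following.

\begin{mainthm}[Bartoli--Saracco]
Suppose that \(X\subset\R^N\), \(N\ge2\), is open and convex, that \(\mu=e^W\mathcal{L}^N\) with \(W\in C(X)\), and that the smooth function \(f\colon X\to[0,1]\) fulfills \ref{hp:N1}--\ref{hp:N3} and \ref{hp:T1}--\ref{hp:T4}.
Then \(f\) has parallel level hypersurfaces, and the sets \(\{f>t\}\), \(0<t<1\), are the intersections with \(X\) of one of the following families:
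\begin{enumerate}[label=\textup{(\alph*)}]
\item parallel half-spaces;
\item balls with a common center in \(\overline{X}\);
\item complements of closed tubes around an affine subspace \(L\) such that \(\dim L\le N-2\), \(L\cap X=\emptyset\), and \(L\) is the affine hull of \(L\cap\overline{X}\).
\end{enumerate}
If \(\mu(X)<+\infty\), the family is the one in~\textup{(a)}.
In case~\textup{(c)}, one has \(\mu(B_\rho(x)\cap X)=+\infty\) for every \(x\in L\cap\overline{X}\) and every \(\rho>0\).
\end{mainthm}

Each alternative occurs, and the theorem fails without convexity, see~\cite[Sects.~1 and~5]{BS26b}.

The proof in~\cite{BS26b}, the only previous one we know of, first develops a structure theory for functions that take all their values along each line of steepest ascent.
This involves normal coordinates, focal sets, and the Riccati equation for the principal curvatures.
Separate measure comparisons then show that \(f\) is such a function, that one focal set is a point, and that the density is not integrable near the other.
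Finite measures are treated through the symmetry of the isoperimetric profile, and flatness of the focal set through a computation with the Hessian of the distance.

We dispense with the structure theory and replace the separate comparisons by one statement, Proposition~\ref{prop:unique}.
After a change of its values, \(f\) becomes a \(1\)-Lipschitz function \(\varphi\).
The proposition says that a \(1\)-Lipschitz function lying above \(\varphi\) on \(\{\varphi>s\}\) and below \(\varphi\) on \(\{\varphi<s\}\) must equal \(\varphi\).
Under a mild proviso, the level \(s\) may also be the infimum or the supremum of \(\varphi\).
Each isoperimetric step then amounts to writing down a test function.
Flatness follows from the fact that submersions are open.

Several ingredients are not ours, although we prove them here.
Lemma~\ref{lem:phi} is essentially~\cite[Thm.~4.1]{BS26a}, and Lemma~\ref{lem:monotone} is a form of~\cite[Lem.~4.1]{BS26b}.
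The latter is the usual integration of an isoperimetric inequality; for probability measures, see Bobkov and Houdr\'e~\cite{BH97}, Gromov~\cite[Sect.~9]{Gro03}, and Nakajima and Shioya~\cite[Sect.~3]{NS19}.
From~\cite[Lem.~4.2, Props.~4.5 and~4.6]{BS26b} we also take three ideas: to compare nested sets of equal measure, to perturb near a focal point, and to prove flatness by a connectedness argument.
In probability metric measure spaces, \cite{NS19} contains a closely related rigidity theorem: a \(1\)-Lipschitz function with extremal distribution produces a covering by minimal geodesics, which issue from a single point when the function is bounded on one side.
Finally, Corollary~\ref{cor:convex} is the classical argument with Busemann functions; see~\cite{CC10} for rigidity results of this kind for the eikonal equation.

\subsection*{Outline of the paper and strategy of the proof}
Section~\ref{sec:setting} lists the hypotheses and constructs \(\varphi\), whose infimum and supremum are called \(\smin\) and \(\smax\).

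In Section~\ref{sec:unique}, we prove the uniqueness principle.
Testing it with a signed distance shows that the level sets are parallel.
It follows that \(\varphi\) is convex if \(\smax=+\infty\) and concave if \(\smin=-\infty\), hence affine if both hold.

In Section~\ref{sec:classification}, we test it with cones at the finite endpoints.
The cone \(\smax-\|\cdot-a\|\) gives balls.
The cone \(\smin+\|\cdot-b\|\) then excludes finite endpoints when \(\mu\) is finite.
The maximum of \(\varphi\) and a small cone gives the non-integrability of the density.
It only remains to see that the convex set on which \(\varphi=\smin\) is flat.

\section{Setting and preliminaries}
\label{sec:setting}

\subsection{Assumptions}
Let \(X\), \(\mu\), and \(f\) be as in the Main Theorem.
The measure \(\mu\) is finite on compact subsets of \(X\) and positive on nonempty open subsets of \(X\).
Sets such as \(\{u>t\}\) are always understood as subsets of \(X\).
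For a Borel set \(E\subset X\), we write
\[
\Per_\mu(E;X)=\int_{\partial^*E\cap X}e^W\,\mathrm{d}\mathcal{H}^{N-1}
\]
if \(E\) has locally finite perimeter in \(X\), and \(\Per_\mu(E;X)=+\infty\) otherwise.
We set \(\Xreg=\{0<f<1\}\) and \(M_t=\{f=t\}\).
The following hypotheses, labeled as in~\cite{BS26b}, are in force in all the statements below.
\begin{enumerate}[label=\textup{(N\arabic*)}, leftmargin=*]
\item\label{hp:N1} \(\inf f=0\), \(\sup f=1\), and \(\mu(X\setminus\Xreg)=0\).
\item\label{hp:N2} \(\nabla f\) does not vanish on \(\Xreg\).
\item\label{hp:N3} \(\mu(\{f>t\})<+\infty\) for \(0<t<1\) (which is automatic if \(\mu\) is finite).
\end{enumerate}
Thus \(\mathbf{N}=\nabla f/\|\nabla f\|\) is a smooth vector field on \(\Xreg\), and, \(X\) being connected, \(M_t\) is a nonempty smooth hypersurface for \(0<t<1\).
\begin{enumerate}[label=\textup{(T\arabic*)}, leftmargin=*]
\item\label{hp:T1} There is a continuous \(I\colon[0,\mu(X))\to[0,+\infty)\), positive on \((0,\mu(X))\), with \(\Per_\mu(E;X)\ge I(\mu(E))\) whenever \(E\subset X\) is Borel and \(\mu(E)<\mu(X)\).
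\item\label{hp:T2} Equality holds for \(E=\{f>t\}\), \(0<t<1\).
\item\label{hp:T3} \(M_t\) is connected for \(0<t<1\).
\item\label{hp:T4} The integral curves of \(\mathbf{N}\), called lines of steepest ascent, are straight.
\end{enumerate}

\subsection{Known results}
Besides textbook facts on monotone functions, convex sets, and submersions, we only use the coarea formula~\cite[Sect.~13.1]{Mag12}, in the following form.
If \(u\colon X\to\R\) is Lipschitz and \(t_1<t_2\), then
\begin{equation}
\label{eq:coarea}
\int_{\{t_1<u<t_2\}}\|\nabla u\|\,\mathrm{d}\mu=\int_{t_1}^{t_2}\Per_\mu(\{u>t\};X)\,\mathrm{d}t.
\end{equation}

Assumptions~\ref{hp:T3} and~\ref{hp:T4} enter only through the next lemma.

\begin{lemma}[Reparametrization]
\label{lem:phi}
There exist \(-\infty\le\smin<\smax\le+\infty\) and an increasing homeomorphism \(G\colon[0,1]\to[\smin,\smax]\) such that \(\varphi=G\circ f\) is real-valued and \(1\)-Lipschitz on \(X\), and \(\nabla\varphi=\mathbf{N}\) on \(\Xreg\).
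\end{lemma}

\begin{proof}
By~\ref{hp:T4}, the derivative of \(\mathbf{N}\) in the direction \(\mathbf{N}\) vanishes.
Differentiating \(\nabla f=\|\nabla f\|\,\mathbf{N}\) in that direction, we find that the vector \(D^2f\,\mathbf{N}=\nabla\|\nabla f\|\) is parallel to \(\mathbf{N}\).
By~\ref{hp:T3}, \(\|\nabla f\|\) therefore has a constant value \(g(t)>0\) on \(M_t\), for \(0<t<1\).
The function \(g\) is continuous, because \(f\) maps a short line of steepest ascent through a point of \(M_t\) homeomorphically onto a neighborhood of \(t\).
Define
\[
G(t)=\int_{1/2}^t\frac{\mathrm{d}\tau}{g(\tau)},
\qquad
\smin=G(0),
\qquad
\smax=G(1).
\]
On \(\Xreg\), we have \(\nabla\varphi=\nabla f/g(f)=\mathbf{N}\).

For \(\smin<s_1<s_2<\smax\), the truncation \(\max\{s_1,\min\{\varphi,s_2\}\}\) is locally \(1\)-Lipschitz on \(\Xreg\) and constant near each point of \(X\setminus\Xreg\).
Since \(X\) is convex, it is \(1\)-Lipschitz on \(X\).
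Let \(s_1\downarrow\smin\) and \(s_2\uparrow\smax\).
As \(\varphi\) is finite on \(\Xreg\neq\emptyset\), it is finite and \(1\)-Lipschitz on \(X\).
\end{proof}

We extend \(\varphi\) to \(\overline{X}\) by continuity, and we set
\[
V(s)=\mu(\{\varphi>s\}),
\qquad
s\in(\smin,\smax).
\]
The function \(V\) is finite by~\ref{hp:N3}, and continuous because hypersurfaces are negligible.
It is strictly decreasing because each set \(\{s_1<\varphi<s_2\}\), with \(\smin<s_1<s_2<\smax\), is open and nonempty.
By~\ref{hp:N1}, it maps \((\smin,\smax)\) onto \((0,\mu(X))\).
Moreover,~\eqref{eq:coarea} and~\ref{hp:T2} give \(V(s_1)-V(s_2)=\int_{s_1}^{s_2}I(V(s))\,\mathrm{d}s\), so that \(V'=-I(V)\).
Hence \(V^{-1}\colon(0,\mu(X))\to(\smin,\smax)\) is of class \(C^1\), with
\begin{equation}
\label{eq:V-inverse}
(V^{-1})'=-1/I.
\end{equation}

\section{Uniqueness and distance representation}
\label{sec:unique}

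We begin by integrating the isoperimetric inequality along the superlevel sets of an arbitrary \(1\)-Lipschitz function.

\begin{lemma}[Monotonicity]
\label{lem:monotone}
Let \(u\colon X\to\R\) be \(1\)-Lipschitz, and let \(J\) be an open interval on which \(w(t)=\mu(\{u>t\})\) takes values in \((0,\mu(X))\).
Then \(h=V^{-1}\circ w\) satisfies
\[
h(t_2)-h(t_1)\ge t_2-t_1
\qquad\text{for all }t_1<t_2\text{ in }J.
\]
\end{lemma}

\begin{proof}
Since \(\|\nabla u\|\le1\) a.e., \eqref{eq:coarea} and~\ref{hp:T1} yield
\[
w(t_1)-w(t_2)\ge\int_{t_1}^{t_2}I(w(t))\,\mathrm{d}t.
\]
Thus the monotone function \(w\) satisfies \(w'\le-I(w)\) a.e.\ in \(J\), and \(h'\ge1\) a.e.\ by~\eqref{eq:V-inverse}.
As \(h\) is nondecreasing, \(h(t_2)-h(t_1)\ge\int_{t_1}^{t_2}h'\,\mathrm{d}t\ge t_2-t_1\).
\end{proof}

The following consequence is our main tool.

\begin{proposition}[Uniqueness principle]
\label{prop:unique}
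Let \(s\in[\smin,\smax]\) be finite, and let \(u\colon X\to\R\) be a \(1\)-Lipschitz function with
\begin{equation}
\label{eq:order}
u\ge\varphi\ \text{ on }\{\varphi>s\},
\qquad
u\le\varphi\ \text{ on }\{\varphi<s\}.
\end{equation}
If \(s=\smin\), assume also that \(\mu(\{u>t\})<\mu(X)\) for all \(t>s\).
If \(s=\smax\), assume also that \(\mu(\{u>t\})>0\) for all \(t<s\).
Then \(u=\varphi\) on \(X\).
\end{proposition}

\begin{proof}
Let \(J=(\smin,\smax)\).
For \(t\in J\), condition~\eqref{eq:order} gives
\begin{equation}
\label{eq:nested}
\{u>t\}\supset\{\varphi>t\}\ \text{ if }t>s,
\qquad
\{u>t\}\subset\{\varphi>t\}\ \text{ if }t<s.
\end{equation}
The nonincreasing function \(w(t)=\mu(\{u>t\})\) is positive on \(J\): this follows from the first inclusion if \(s<\smax\), and it is assumed if \(s=\smax\).
Likewise, \(w<\mu(X)\) on \(J\).
By Lemma~\ref{lem:monotone}, the function
\[
\delta(t)=V^{-1}(w(t))-t
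\]
is nondecreasing on \(J\).

If \(s>\smin\), the second inclusion in~\eqref{eq:nested} gives \(\delta\ge0\) on \((\smin,s)\).
If \(s=\smin\), then \(\delta(t)>\smin-t\), which tends to \(0\) as \(t\downarrow\smin\).
In both cases, monotonicity yields \(\delta\ge0\) on \(J\).
The same reasoning at the right endpoint yields \(\delta\le0\) on \(J\).
Therefore \(w=V\), and the nested sets in~\eqref{eq:nested}, having the same finite measure, differ by a negligible set.

Suppose that \(u(x)\neq\varphi(x)\) for some \(x\in\Xreg\).
Since \(\varphi(x)\in J\), we can pick \(t\in J\setminus\{s\}\) strictly between these two values.
A whole neighborhood of \(x\) then lies in the symmetric difference of \(\{u>t\}\) and \(\{\varphi>t\}\), which is impossible.
So \(u=\varphi\) on \(\Xreg\), which is dense in \(X\) by~\ref{hp:N1}.
\end{proof}

Our first test function is a signed distance.

\begin{corollary}[Distance representation]
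\label{cor:distance}
For \(0<t<1\), the function \(\varphi-G(t)\) is the signed distance from \(M_t\) on \(X\), so that the level sets of \(f\) are parallel.
Moreover, for every \(x\in X\) and every finite \(s\in[\smin,\smax]\), there exists \(z\in\overline{X}\) with
\begin{equation}
\label{eq:foot}
\varphi(z)=s,
\qquad
\|x-z\|=|\varphi(x)-s|.
\end{equation}
\end{corollary}

\begin{proof}
Let \(s=G(t)\), and let \(d\) be the signed distance from \(M_t\), positive on \(\{\varphi>s\}\) and negative on \(\{\varphi<s\}\).
A segment joining these two sets lies in \(X\) and meets \(M_t\), so \(d\) is \(1\)-Lipschitz on \(X\).
Since \(\varphi\) is \(1\)-Lipschitz, \(|d|\ge|\varphi-s|\), that is, \(u=s+d\) satisfies~\eqref{eq:order}.
By Proposition~\ref{prop:unique}, \(d=\varphi-s\).

For \(s=G(t)\in(\smin,\smax)\), a point \(z\) of \(\overline{M_t}\) nearest to \(x\) thus satisfies~\eqref{eq:foot}.
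As \(s\) tends to a finite endpoint, these points stay bounded, and any of their limit points satisfies~\eqref{eq:foot} for that endpoint.
\end{proof}

Sending \(s\) to infinity in~\eqref{eq:foot} gives the following.

\begin{corollary}[Convexity]
\label{cor:convex}
The function \(\varphi\) is convex on \(\overline{X}\) if \(\smax=+\infty\), and concave on \(\overline{X}\) if \(\smin=-\infty\).
\end{corollary}

\begin{proof}
Let \(\smax=+\infty\) and \(x\in X\).
For each \(R>0\), \eqref{eq:foot} provides a unit vector \(e_R\) with \(x+Re_R\in\overline{X}\) and \(\varphi(x+Re_R)=\varphi(x)+R\).
As \(\varphi\) is \(1\)-Lipschitz,
\[
\varphi(y)\ge\varphi(x)+R-\|y-x-Re_R\|,
\qquad\forall\,y\in X.
\]
Letting \(R\to+\infty\) along a sequence for which \(e_R\) converges to some \(e\), we get \(\varphi(y)\ge\varphi(x)+\langle y-x,e\rangle\).
So \(\varphi\) has a supporting affine function at every point of \(X\).
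It is therefore convex on \(X\), and on \(\overline{X}\) by continuity.
If \(\smin=-\infty\), the same argument applies to \(-\varphi\).
\end{proof}

\section{Classification}
\label{sec:classification}

We now examine the finite endpoints, using cones as test functions.

\subsection{Balls}
A finite upper endpoint determines \(\varphi\) at once.

\begin{proposition}[Finite upper endpoint]
\label{prop:balls}
If \(\smax<+\infty\), then \(\varphi=\smax-\|\cdot-a\|\) for some \(a\in\overline{X}\).
\end{proposition}

\begin{proof}
By~\eqref{eq:foot}, there is \(a\in\overline{X}\) with \(\varphi(a)=\smax\).
The function \(u=\smax-\|\cdot-a\|\) lies below \(\varphi\), since \(\varphi\) is \(1\)-Lipschitz.
For \(t<\smax\), the set \(\{u>t\}\) is open and nonempty.
Proposition~\ref{prop:unique} with \(s=\smax\) gives \(u=\varphi\).
\end{proof}

\subsection{Finite measure}
When \(\mu\) is finite, the lower endpoint can be treated in the same way, and the two conclusions are incompatible.

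\begin{proposition}[No finite endpoints]
\label{prop:finite}
If \(\mu(X)<+\infty\), then \(\smin=-\infty\) and \(\smax=+\infty\).
\end{proposition}

\begin{proof}
We have \(\mu(\{-\varphi>t\})=\mu(X)-V(-t)\) for \(t\in J=(-\smax,-\smin)\), so Lemma~\ref{lem:monotone} applies to \(u=-\varphi\).
It yields a function \(h\colon J\to(\smin,\smax)\) growing at least at unit speed.
Consequently, \(J\) is bounded above if \(\smax\) is finite, and bounded below if \(\smin\) is finite.
In other words, if one endpoint is finite, so is the other.

Suppose that both are finite.
By~\eqref{eq:foot}, there is \(b\in\overline{X}\) with \(\varphi(b)=\smin\), and \(u=\smin+\|\cdot-b\|\) lies above \(\varphi\).
For \(t>\smin\), the set \(\{u>t\}\) misses a nonempty open subset of \(X\), so its measure is less than \(\mu(X)\).
Proposition~\ref{prop:unique} with \(s=\smin\) gives \(u=\varphi\).
By Proposition~\ref{prop:balls}, the function \(\|\cdot-a\|+\|\cdot-b\|\) is then constant on \(X\).
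This is absurd, because its gradient is nonzero outside the segment \([a,b]\), and \(N\ge2\).
\end{proof}

\subsection{Complements of tubes}
When \(\smin>-\infty\), we let
\[
F=\{\,z\in\overline{X}\,:\,\varphi(z)=\smin\,\}.
\]
By~\eqref{eq:foot} and the Lipschitz bound on \(\varphi\), this closed set is nonempty, and
\begin{equation}
\label{eq:dist-F}
\varphi=\smin+\dist(\,\cdot\,;F)
\qquad\text{on }\overline{X}.
\end{equation}

\begin{proposition}[Infinite measure near \(F\)]
\label{prop:infinite}
If \(\smin>-\infty\), then \(\mu(B_\rho(a)\cap X)=+\infty\) for all \(a\in F\) and \(\rho>0\).
In particular, \(F\cap X=\emptyset\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:finite}, \(\mu(X)=+\infty\).
Suppose that \(\mu(B_\rho(a)\cap X)<+\infty\), and consider the \(1\)-Lipschitz function
\[
u=\max\{\,\varphi,\ \smin+\rho-\|\cdot-a\|\,\}\ge\varphi.
\]
For \(t>\smin\), the set \(\{u>t\}\) is contained in \(\{\varphi>t\}\cup(B_\rho(a)\cap X)\), so it has finite measure.
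Proposition~\ref{prop:unique} with \(s=\smin\) gives \(u=\varphi\) on \(X\), hence on \(\overline{X}\).
But \(u(a)=\smin+\rho>\varphi(a)\), a contradiction.
The last claim holds because \(\mu\) is finite on compact subsets of \(X\).
\end{proof}

\begin{proposition}[Flatness]
\label{prop:flat}
Let \(\smin>-\infty\) and \(\smax=+\infty\), and let \(L\) be the affine hull of \(F\).
Then \(\varphi=\smin+\dist(\,\cdot\,;L)\) on \(\overline{X}\).
Consequently, \(L\cap\overline{X}=F\) and \(L\cap X=\emptyset\).
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:convex}, \(F\) is convex, being the set of minimizers of \(\varphi\) on \(\overline{X}\).
Hence its interior relative to \(L\), denoted by \(\ri F\), is nonempty, and each \(x\in X\) has a unique nearest point \(\pi(x)\) in \(F\).

\medskip
\textit{Step~1: The map \(\pi\colon X\to L\) is of class \(C^1\).}
Since \(F\cap X=\emptyset\) and \(\smax=+\infty\), we have \(\Xreg=X\).
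By~\eqref{eq:dist-F}, the function \(\|\cdot-\pi(x)\|-\varphi\) attains its minimum over \(X\) at the point \(x\neq\pi(x)\).
Its gradient vanishes there, which means that
\[
\pi(x)=x-(\varphi(x)-\smin)\,\mathbf{N}(x).
\]
The right-hand side is of class \(C^1\) on \(X\).

\medskip
\textit{Step~2: \(\pi\) is the orthogonal projection \(P\) onto \(L\).}
Consider the open set \(A=\{\,x\in X\,:\,\pi(x)\in\ri F\,\}\).
It is nonempty: a point \(p\in\ri F\) is a limit of points \(x\in X\), and \(\|\pi(x)-p\|\le2\|x-p\|\).
If \(x\in A\), then \(\pi(x)\) minimizes the convex function \(\|x-\cdot\|^2\) locally on \(L\), hence globally.
So \(\pi=P\) on \(A\).

Let \(\xi\in\overline{A}\cap X\).
By continuity, \(D\pi(\xi)=DP\), so that \(\pi\colon X\to L\) is a submersion at \(\xi\).
Its image, which is a subset of \(F\), therefore contains a neighborhood of \(\pi(\xi)\) in \(L\).
This says that \(\xi\in A\).
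Thus \(A\) is also closed in the connected set \(X\), and \(A=X\).

It follows that \(\dist(\,\cdot\,;F)=\dist(\,\cdot\,;L)\) on \(X\), and on \(\overline{X}\) by continuity.
The claims follow from~\eqref{eq:dist-F} and \(F\cap X=\emptyset\).
\end{proof}

\subsection{Proof of the Main Theorem}
The level sets are parallel by Corollary~\ref{cor:distance}.
Recalling that \(\{f>t\}=\{\varphi>G(t)\}\), we distinguish three cases.
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=*, widest=iii]
\item If \(\smax<+\infty\), then~(b) holds by Proposition~\ref{prop:balls}.
\item If \(\smax=+\infty\) and \(\smin=-\infty\), then \(\varphi\) is affine by Corollary~\ref{cor:convex}, and~(a) holds.
By Proposition~\ref{prop:finite}, this is the only possible case when \(\mu(X)<+\infty\).
\item If \(\smax=+\infty\) and \(\smin>-\infty\), then \(\varphi=\smin+\dist(\,\cdot\,;L)\) by Proposition~\ref{prop:flat}, where \(L\) is disjoint from \(X\) and is the affine hull of \(F=L\cap\overline{X}\).
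If \(L\) is a hyperplane, then \(X\) lies on one side of it, and~(a) holds.
Otherwise, \(\dim L\le N-2\) and~(c) holds, and Proposition~\ref{prop:infinite} gives \(\mu(B_\rho(x)\cap X)=+\infty\) for all \(x\in L\cap\overline{X}\) and \(\rho>0\).
\end{enumerate}
Finally, the last two assertions of the theorem do not depend on how the family is represented.
Indeed, the second fundamental form of \(M_t\) with respect to \(\mathbf{N}\) vanishes in~(a), while it is nonzero and has opposite signs in~(b) and~(c), so the alternatives exclude one another.
In~(c), its value at one point determines \(L\), which passes through the center of curvature and is parallel to the kernel of the form.
\qed

\end{document}
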